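\documentclass{elsart}

\usepackage{amsmath,amssymb}

\newcommand{\link}{{\mathrm{Link}}}
\newcommand{\holim}{\operatorname*{holim}}
\newcommand{\hofiber}{\operatorname{hofiber}}
\newcommand{\tfiber}{\operatorname{tfiber}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\RR}{{\bf R}}
\newcommand{\del}{\partial}

\begin{document}

\begin{frontmatter}

\title{A Convergent Calculus for Classical Link Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the homology, in all degrees, of the space of link maps of two curves in an oriented $3$-manifold in terms of finite configurations of points. To do so we modify the Taylor tower of manifold calculus in one respect: it is made to remember the generalized linking numbers of the loops which appear when a curve crosses itself. We prove that the modified tower converges in homology, with explicit bounds. For two-component homotopy string links it converges to the space of link maps itself, which gives a model for the whole homotopy type of that space.
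\end{abstract}

\begin{keyword}
link maps \sep calculus of functors \sep linking number \sep codimension two
\end{keyword}
\end{frontmatter}

\section{Introduction}\label{intro}

Let $N$ be a connected oriented smooth $3$-manifold, and let each of $P$ and $Q$ be a circle or a closed interval. If there are endpoints, we fix an embedding of $\del P\sqcup\del Q$ in $\del N$, and all maps are required to extend it.

\begin{defn}
The space $\link(P,Q;N)$ of \emph{classical link maps} consists of the pairs of maps $f:P\to N$ and $g:Q\to N$ with $f(P)\cap g(Q)=\emptyset$.
\end{defn}

Each curve is free to cross itself. When $N$ is a cube and the endpoints are those of two vertical strands, we denote this space by $\LL$. Its points are the two-component homotopy string links.

Milnor \cite{mil} showed that in $\RR^3$ the components of the space of link maps are classified by the linking number, and Habegger and Lin \cite{hl} classified homotopy string links with any number of strands. Much less is known about the space as a whole. Munson \cite{mun} proposed to study it by the manifold calculus of Goodwillie and Weiss \cite{we,gw}, which approximates a link map by its restrictions to finite sets. He found a generalized linking number in the quadratic stage of the resulting Taylor tower; see also Klein and Williams \cite{kw} and Chernov and Rudyak \cite{cr}. Munson and Voli\'c \cite{mv1,mv2} built multivariable and cosimplicial models of the tower, and the problem of its convergence is recorded in \cite{mun2}. For manifolds of dimensions $p$ and $q$ in an $n$-manifold, Goodwillie and Munson \cite{gm} proved that the generalized linking number is a $(2(n-p-q)-3)$-connected map. In the classical case this number is $-1$. The convergence theorem for embeddings \cite{gk,gw} requires codimension three, and here the codimension is two.

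There is a specific difficulty in codimension two. When a curve crosses itself it forms a loop, and this loop has a linking number with the other curve. Kirk \cite{kirk} used such integers to define invariants of link maps of two $2$-spheres in $S^4$, which Schneiderman and Teichner \cite{st} proved to be complete. The same integers give infinitely many independent classes in the first cohomology of a component of $\LL$, and no single stage of the Taylor tower can hold them all (Section \ref{kirkexample}). Our purpose is to show that nothing else is missing. Once these linking numbers are built into the tower, it converges.

Put $\pi=\pi_1N$. The homotopy fiber of $N\times N-\Delta\to N\times N$ is simply connected, with second homotopy group $\ZZ\pi$. Let
$$N\times N-\Delta\stackrel{\omega}{\longrightarrow}W\longrightarrow N\times N$$
be the first stage of its Moore--Postnikov tower, so that the second map is a fibration with fiber $K(\ZZ\pi,2)$. A link map has a preferred lift $\omega\circ(f\times g)$ to $W$, and the difference between two lifts is a homological form of the generalized linking number. For $N=\RR^3$, the map $\omega$ amounts to the Gauss map followed by $S^2\subset{\bf CP}^\infty$.

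\begin{defn}\label{defE}
Let $U\subset P$ and $V\subset Q$ be finite unions of points and closed arcs which contain $\del P$ and $\del Q$. The space $\E(U,V)$ consists of the triples $(f,g,\lambda)$, where $f:P\to N$ and $g:Q\to N$ are maps and $\lambda:P\times Q\to W$ is a lift of $f\times g$, such that:
\begin{enumerate}
\item if $(x,y)$ lies in $U\times V$ or in $\del(P\times Q)$, then $f(x)\neq g(y)$ and $\lambda(x,y)=\omega(f(x),g(y))$;
\item if $x,x'\in U$ and $f(x)=f(x')$, then $\lambda(x,-)=\lambda(x',-)$;
\item if $y,y'\in V$ and $g(y)=g(y')$, then $\lambda(-,y)=\lambda(-,y')$.
\end{enumerate}
\end{defn}

This is a contravariant functor of $U$ and $V$, and $\E(P,Q)=\link(P,Q;N)$. Conditions (2) and (3) are the new feature. They force $\lambda$ to assign a linking number to each loop created by a self-intersection in $U$ or in $V$.

We use the finite model of the Taylor tower obtained by cutting holes, as in \cite{mv1}. Choose open arcs $I_0,I_1,\ldots$ in the interior of $P$, with disjoint closures, and similar arcs $I_0',I_1',\ldots$ in $Q$. For a finite set $S$ of indices let $P_S=P-\bigcup_{j\in S}I_j$, and define $Q_S$ likewise. For a functor $\Theta$ of pairs $(U,V)$ set
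$$\T_{a,b}\Theta=\holim_{\substack{\emptyset\neq S\subset\{0,\ldots,a\}\\ \emptyset\neq S'\subset\{0,\ldots,b\}}}\Theta(P_S,Q_{S'}).$$
We apply this to $\E$ and to its singular chain complex $C_*\E$. Each space $\E(P_S,Q_{S'})$ which occurs is equivalent to the value of $\E$ on a pair of finite sets (Lemma \ref{invariance}).

\begin{thm}\label{homologythm}
For every $i\geq0$ the natural map
$$H_i(\link(P,Q;N))\longrightarrow H_i(\T_{2i,10i}\,C_*\E)$$
is injective, and its image equals the image of $H_i(\T_{4i,10i}\,C_*\E)$. Moreover, $C_*\link(P,Q;N)\to\holim_{a,b}\T_{a,b}\,C_*\E$ is a quasi-isomorphism.
\end{thm}

\begin{thm}\label{homotopythm}
For two-component homotopy string links, the map $\LL\to\holim_{a,b}\T_{a,b}\,\E$ is a weak equivalence.
\end{thm}

For $i=0$, Theorem \ref{homologythm} says that the generalized linking number classifies link maps up to homotopy. In the situation of Theorem \ref{homotopythm}, the values of $\E$ on finite sets are assembled from torus bundles over configuration spaces of $\RR^3$ (Proposition \ref{finitevalues}). These finite-dimensional spaces therefore determine all the homotopy groups of $\LL$. We do not evaluate those groups here. Nor do we treat three or more components, where the linking number would have to be replaced by Milnor's higher invariants.

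The proof begins with Milnor's observation that a commutator of meridians of $Q$ can be removed from $P$ by letting $Q$ cross itself. We record such a move by a ball, which we call a clasper after Habiro \cite{hab}. The main step shows that in a family of dimension $i$, given more than $2i$ holes in $P$, there is always room to perform one of these moves without disturbing the rest. This does not make the error terms of the tower highly connected. It shows that the maps between them vanish in a range, which is convergence in the sense of Dwyer \cite{dwyer} and Bousfield \cite{bou}.

Section \ref{cubes} gives the background on cubical diagrams and general position. Section \ref{calculus} contains the basic properties of $\E$. In Section \ref{claspers} we compare the complement of a singular curve with its abelian approximation. Sections \ref{firstvariable} and \ref{secondvariable} prove convergence in $P$ and in $Q$. The two theorems are deduced in Section \ref{convergence}, which ends with the example of Kirk's invariant.

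\subsection{Conventions}

An equivalence is a weak equivalence. For a real number $q$, a chain complex is \emph{$q$-connective} if its homology vanishes in degrees less than $q$, and \emph{connective} means $0$-connective. We write $\ZZ\pi$ also for the local systems with that fiber. If $N$ has boundary, we construct $W$ after adding an open collar and then restrict it. We take $W$ to be an absolute neighborhood retract and its projection to be a Hurewicz fibration. Smooth maps of curves are transverse to $\del N$ and meet it only at $\del P$ and $\del Q$. A \emph{multiple point} of $g$ is a point of $N$ with at least two preimages.

\section{Cubical diagrams and general position}\label{cubes}

\subsection{Cubical diagrams}

A cube is a functor on the subsets of a finite set, whose elements we call \emph{directions}. A \emph{face} is obtained by fixing some directions at one of their two ends. A cube of spaces is $k$-cartesian if the map from its initial vertex to the homotopy limit of the others is $k$-connected. The homotopy fiber of this map is the total fiber. For a $b$-cube of chain complexes, the total fiber is the total cofiber shifted down by $b$.

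We will use two elementary facts about cubes of chain complexes. First, if the maps in one direction are composites, then the total fiber is an extension of the total fibers of the two smaller cubes. The second fact follows by factoring $u\otimes v$ as $(u\otimes1)(1\otimes v)$ in each direction.

\begin{lem}[Leibniz rule]\label{leibniz}
The total fiber of a vertexwise tensor product of cubes has a finite filtration, with one quotient for each way of assigning the directions to the factors. This quotient is the tensor product of the total fibers of certain faces of the factors, in the directions assigned to them.
\end{lem}

We also need the higher Blakers--Massey theorems, in the following form.

\begin{thm}[\cite{goo}, Theorems 2.3 and 2.6]\label{BM}
Let $\X$ be a cube of spaces.
\begin{enumerate}
\item If $\X$ is strongly homotopy cocartesian and the maps out of its initial vertex are $1$-connected, then $\X$ is $1$-cartesian.
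\item Suppose that every face with a nonempty set $T$ of directions is $k(T)$-cartesian, where $k(T)\geq0$ is nondecreasing in $T$. Then $\tfiber C_*\X$ is $q$-connective, where $q$ is the minimum of $\sum k(T_\alpha)$ over all partitions $\{T_\alpha\}$ of the set of directions.
\end{enumerate}
\end{thm}

\begin{defn}
Let $\X$ be a cube of nonempty spaces in which some directions are \emph{marked}. We say that $\X$ has \emph{slope $\frac12$} if, for every face $\mathcal{Y}$ with $j$ marked directions, $\tfiber C_*\mathcal{Y}$ is $j/2$-connective.
\end{defn}

Let $\ZZ X$ be the functor of Bousfield and Kan \cite{bk}, the fiber over $1$ of the augmentation of the free simplicial abelian group on $X$. Write $\ZZ^s$ for its $s$-th iterate.

\begin{lem}\label{slopeZ}
If $\X$ has slope $\frac12$, then so does $\ZZ^s\X$ for every $s\geq0$.
\end{lem}

\begin{pf}
A face of $\ZZ\X$ of positive dimension with $j$ marked directions is $\lceil j/2\rceil$-cartesian. Apply Theorem \ref{BM}(2) to each face, and iterate.
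$\Box$\end{pf}

\subsection{General position}

Let $\QQ$ be an open subset of the space of smooth maps into $N$ of a finite disjoint union of points, arcs and circles, with given endpoint conditions. Call $p:E\to\QQ$ \emph{submersive} if compact families in $E$ can follow small perturbations in $\QQ$. Precisely, every map $\phi:K\to E$ from a compact polyhedron should extend to a map over $\QQ$, defined on a neighborhood of the graph of $p\phi$ in $K\times\QQ$, and it should be possible to prescribe the germ of this extension over a subpolyhedron of $K$. Write $E_t$ for the fiber over $t$. The next lemma is a homological relative of Weiss's lemma on microfibrations \cite{we2}.

\begin{lem}\label{fiberwise}
Let $\X$ be a cube of spaces over $\QQ$, each of which is submersive or is a finite homotopy colimit over $\QQ$ of submersive spaces. Suppose that for generic smooth families $D\to\QQ$, and for each $j$, the set of $t\in D$ with $H_j(\tfiber C_*\X_t)\neq0$ lies in a $\sigma$-compact set of codimension at least $q-j$. Then $\tfiber C_*\X$ is $q$-connective.
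\end{lem}

\begin{pf}
A homology class of the total cofiber is carried by a compact polyhedron. It therefore comes from the pullback of $\X$ along a map $D\to\QQ$, where $D$ is open in some $\RR^d$. By submersiveness we may perturb this family and assume that it is generic.

For a space $E$ over $D$, consider the functor $A\mapsto C_*(E,E-E|_A)$ on compact subsets of $D$. It satisfies the Mayer--Vietoris property and takes decreasing intersections to direct limits. Hence it is given by a complex of sheaves on $D$, whose compactly supported hypercohomology is $H_*(E)$. If $E$ is submersive, the stalk at $t$ is $C_*(E_t)$ shifted up by $d$. For an open subset of a product $K\times D$ this is excision, and by definition every cycle and every homology in $E$ comes from such a subset. The formula for the stalks passes to finite homotopy colimits and to total fibers. We obtain a spectral sequence
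$$H^k_c(D;\mathcal{H}_j)\Longrightarrow H_{d-k+j}(\tfiber C_*(\X|_D)),$$
where $\mathcal{H}_j$ has stalks $H_j(\tfiber C_*\X_t)$. By hypothesis the left side vanishes for $k>d-q+j$.
$\Box$\end{pf}

We will use the following consequences of multijet transversality. In a generic finite-dimensional family, each map of curves has finitely many critical points and finitely many pairs of points with a common image. We call a single map with this property \emph{generic}. The parameters at which there are $s$ multiple points, with at least $r_1,\ldots,r_s$ preimages, form a $\sigma$-compact set of codimension at least $\sum(2r_i-3)$.

\section{Manifold Calculus}\label{calculus}

Conditions (2) and (3) of Definition \ref{defE} say that $\lambda$ is defined on the product of the spaces $P\cup_Uf(U)$ and $Q\cup_Vg(V)$. A lift to $W$ over a compact set extends to a neighborhood, also in compact families, and disjointness is an open condition. Consequently $\lambda$ can follow any small perturbation of $f$ and $g$. For the same reasons all the maps to spaces $\QQ$ considered below are submersive. We may, and will, replace $f$ and $g$ by smooth maps where this is convenient.

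\begin{lem}\label{invariance}
If $S\neq\emptyset$, there is a finite set $U\subset P_S$ such that $\E(P_S,V)\to\E(U,V)$ is an equivalence for every $V$. The same holds in the second variable.
\end{lem}

\begin{pf}
The components of $P_S$ are arcs. Choose one point in each, taking an endpoint of $P$ when there is one. There is a homotopy $\phi_t:P\to P$ from the identity which fixes $U$, preserves $P_S$, and has $\phi_1(P_S)=U$. Precomposition with $\phi_t$ preserves both spaces, and precomposition with $\phi_1$ carries $\E(U,V)$ into $\E(P_S,V)$.
$\Box$\end{pf}

\begin{prop}\label{finitevalues}
In the case of string links, let $U$ and $V$ be finite, with $a$ and $b$ interior points. Over a configuration in the interior of the cube in which these have $a'$ and $b'$ distinct images, the fiber of $\E(U,V)$ is equivalent to
$$(S^1)^{a'b'}\times\ZZ^{(a-a'+1)(b-b'+1)}.$$
Every component of $\E(U,V)$ is simply connected.
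\end{prop}

\begin{pf}
The remaining choice of $f$ and $g$ is contractible. The lift $\lambda$ is a map to $K(\ZZ,2)$ from a product of two graphs, prescribed on the boundary and at $a'b'$ points. The graphs have relative first Betti numbers $a-a'+1$ and $b-b'+1$. This gives the first statement.

Any loop in $\E(U,V)$ can be perturbed into the part where all $a+b$ points are distinct and interior. That part is equivalent to the product of $\ZZ$ with the homotopy fiber of the map from the configuration space of $a+b$ points in $\RR^3$ to $K(\ZZ,2)^{ab}$ given by the Gauss maps. The configuration space is simply connected, and this map is onto on $\pi_2$.
$\Box$\end{pf}

\begin{defn}
Let $G\subset N$ be compact, with $G\cap\del N=\del Q$. Its \emph{abelian complement} $\widehat Y(G)$ is the space of pairs $(z,s)$, where $z\in N-\del Q$ and $s:G\to W$ is a lift of $y\mapsto(z,y)$ which agrees with $\omega(z,-)$ on $\del Q$. The lift $\omega$ defines an inclusion $N-G\subset\widehat Y(G)$.
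\end{defn}

When $V=Q$, condition (2) of Definition \ref{defE} follows from condition (1). Thus a point of $\E(U,Q)$ consists of a map $g$ and a map $P\to\widehat Y(g(Q))$ which sends $U$ into $N-g(Q)$.

\section{Claspers and Complements}\label{claspers}

\subsection{Claspers}

Let $q_1,q_2,p$ be a trivial tangle of three strings in the ball $B^3$. Let $p'$ be obtained from $p$ by inserting the commutator of the standard meridians of $q_1$ and $q_2$. We fix two homotopies.

The first is a smooth homotopy from $(q_1,q_2,p)$ to $(q_1,q_2,p')$, stationary near the endpoints, during which the third string stays disjoint from the other two. We call it the \emph{Milnor move}. It exists because of the pure braid relation
$$A_{13}^{-1}A_{12}^{-1}A_{13}A_{12}=A_{23}A_{13}A_{23}^{-1}A_{13}^{-1},$$
whose left side becomes trivial if the first two strings may cross. The second is a homotopy $h$ from $p$ to $p'$ in $B^3$, relative to the endpoints and otherwise in the interior, which is allowed to meet $q_1$ and $q_2$.

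\begin{defn}
A \emph{clasper} for $g$ is a smooth embedding $\beta$ of $B^3$ in the interior of $N$, such that $g$ is transverse to its boundary and maps the preimage of the ball diffeomorphically onto $\beta(q_1\cup q_2)$. It comes with a lift to $W$ of the map
$$\beta h\times\beta:[0,1]^2\times(q_1\cup q_2)\longrightarrow N\times N$$
which agrees with $\omega$ on the boundary.
\end{defn}

The lift is a contractible choice. Indeed, the relative cohomology of its domain is concentrated in degree three, and the obstruction there consists of the linking numbers of a commutator with $q_1$ and $q_2$, which vanish. We use the same letter for a clasper and for its ball. Up to isotopy a clasper is a thin neighborhood of an arc joining two points of $g(Q)$. We call this arc its \emph{core}.

For the rest of this section $g$ is generic and $G=g(Q)$. For a finite set $Z$ of disjoint claspers, let $G_Z$ be the union of $G$ with their balls, and put
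$$Y_Z=N-G_Z,\qquad \widehat Y_Z=\widehat Y(G_Z).$$
The set $G_Z$ is connected and has the homotopy type of a graph. If a clasper $\beta$ is disjoint from $Z$, we extend its lift by $\omega$ over the rest of $G_Z$. This makes $\beta h$ into a map $([0,1]^2,\del)\to(\widehat Y_Z,Y_Z)$, the \emph{disk} of $\beta$.

\subsection{The abelian complement}

\begin{lem}\label{generation}
The map $Y_Z\to\widehat Y_Z$ is $1$-connected. The group $\pi_2(\widehat Y_Z,Y_Z)$ is generated by disks of claspers, joined to the basepoint by paths in $Y_Z$. These claspers can be chosen to miss finitely many given smooth arcs in $N-G$, and any further claspers which are disjoint from $Z$ and from each other.
\end{lem}

\begin{pf}
Let $F\to\widehat F$ be the map of homotopy fibers over $N$. The space $\widehat F$ consists of the sections, relative to $\del Q$, of a fibration over $G_Z$ with fiber $K(\ZZ\pi,2)$. So it is connected, and by duality
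$$\pi_i\widehat F\cong H^{2-i}(G_Z,\del Q;\ZZ\pi)\cong H_{i+1}(N,Y_Z;\ZZ\pi),\qquad i=1,2.$$
By general position $F$ is connected, and $\pi_1F=\pi_2(N,Y_Z)$ is generated by meridian disks at regular points of $G$ outside the balls. The $k$-invariant of $W$ is the Thom class of the diagonal, so $\pi_1F\to\pi_1\widehat F$ counts intersections with $G_Z$. It is therefore the relative Hurewicz map for the universal cover of $N$, and it identifies $\pi_1\widehat F$ with the abelianization of $\pi_1F$. This proves the first statement.

The commutator of two meridian disks is represented by $\beta h$ for a clasper $\beta$. To obtain $\beta$, put the two paths leading to the meridians in general position and thicken their union. This can be done away from the given arcs and claspers. Form $F^+$ from $F$ by attaching a $2$-cell along each such commutator, and extend the map to $\widehat F$ using the disks of the claspers. The extension is an isomorphism on $\pi_1$. It suffices to show that it is onto on $\pi_2$, for then $\pi_2(F^+,F)$ maps onto $\pi_2(\widehat F,F)=\pi_2(\widehat Y_Z,Y_Z)$.

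Restriction of sections to a point of $G_Z$ gives a homomorphism $e:H_2(\widehat F)\to\ZZ\pi$. On $\pi_2\widehat F=H^0(G_Z,\del Q;\ZZ\pi)$ it is the natural inclusion. On $H_2(F)$ it is the edge map to $H_3(N,Y_Z;\ZZ\pi)$ in the Serre spectral sequence of the path fibration over $(N,Y_Z)$. That edge map is onto, since the pair is $1$-connected. Hence every $\xi\in\pi_2\widehat F$ has the same image under $e$ as some class in $H_2(F)$.

Each new cell of $F^+$ determines a torus. These tori generate $H_2(\pi_1F^+)$, because $\pi_1F^+$ is abelian and generated by meridians. Moreover $e$ vanishes on each torus, as one sees by restricting to a point outside its clasper. By adding tori we can therefore make our class spherical in $F^+$ without changing its image under $e$. The resulting sphere maps to $\xi$.
$\Box$\end{pf}

\begin{lem}\label{onecartesian}
Let $Z'$ and $Z''$ be disjoint parts of a finite set of disjoint claspers. Consider the cube formed by the maps $Y_{Z'\cup S}\to\widehat Y_{Z'\cup S}$, for $S\subset Z''$. Every face of positive dimension is $1$-cartesian.
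\end{lem}

\begin{pf}
The spaces $Y_{Z'\cup S}$ form a strongly cocartesian cube in which each map attaches one $2$-cell, namely the disk separating $q_1$ from $q_2$. Its faces are $1$-cartesian by Theorem \ref{BM}(1). The spaces $\widehat Y_{Z'\cup S}$ form a strongly cartesian cube of fibrations. Each has fiber $K(\ZZ\pi,1)$, the space of extensions of a lift over one core.

Now take a face containing the direction $Y\to\widehat Y$ and $m$ other directions. For $m=0$ use Lemma \ref{generation}. For $m=1$ we compare the fibers of the two maps just described. Both are connected, and the translates of the separating disk map to a basis of $\ZZ\pi$, so the map of fibers is $1$-connected. For $m\geq2$ the face is a map from a $1$-cartesian cube to a cartesian one.
$\Box$\end{pf}

\section{Convergence in the First Variable}\label{firstvariable}

Let $K$ be a finite set of indices and $L\subset K$. Consider the cube $\X_S=\E(P_S,Q)$, for $S\subset K$, and mark the directions in $L$. This section is devoted to the following result.

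\begin{prop}\label{retract}
There is a cube $\X^+$ of slope $\frac12$ and a map of cubes $\X\to\X^+$ whose restriction to the face $\{S:S\cap L=\emptyset\}$ has a left inverse.
\end{prop}

\subsection{Construction of the enlarged cube}

Let $\QQ$ be the space of pairs $(g,f_0)$ of smooth maps $g:Q\to N$ and $f_0:P_K\to N$ with disjoint images. All claspers in this section are required to miss the image of $f_0$.

For a set $Z$ of disjoint claspers and $j\in K$, let $A_j(Z)$ be the space of paths in $Y_Z$, parametrized by the closure of $I_j$, which agree with $f_0$ at the ends. Define $\widehat A_j(Z)$ in the same way using $\widehat Y_Z$. For a further clasper $\beta$, let $A_j^\beta(Z)$ be the space of paths in $A_j(Z)$ which equal $\beta p$ on the middle third of $I_j$ and miss $\beta$ elsewhere. The fiber of $\X_S$ over $(g,f_0)$ is
$$\prod_{j\notin S}A_j(\emptyset)\times\prod_{j\in S}\widehat A_j(\emptyset).$$

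For $T\subset L-S$, a point of $\X_{S,T}$ consists of a point of $\QQ$, a set $Z=\{\beta_j\}_{j\in T}$ of disjoint claspers, and a point of
$$\prod_{j\in T}A_j^{\beta_j}(Z-\{\beta_j\})\times\prod_{j\notin S\cup T}A_j(Z)\times\prod_{j\in S}\widehat A_j(Z).$$
Define
$$\X^+_S=\coprod_{T\subset L-S}\X_{S,T}\times[0,1]^T\Big/\sim.$$
The identifications are these. At $t_j=0$ we forget $\beta_j$. At $t_j=1$ we replace $\beta_jp$ by $\beta_jp'$ and then forget $\beta_j$.

The map $\X^+_S\to\X^+_{S\cup\{j\}}$ is induced by $A_j\subset\widehat A_j$ when $j\notin T$. When $j\in T$, it replaces $\beta_jp$ by the path at time $t_j$ in the disk of $\beta_j$, and forgets $\beta_j$ and $t_j$. These maps respect the identifications. They commute with each other, since the lift belonging to a clasper agrees with $\omega$ outside its own ball. The part with $T=\emptyset$ is $\X$.

Suppose that $S\cap L=\emptyset$. Given a point of $\X^+_S$, perform the Milnor move up to time $t_j$ in each ball $\beta_j$. This changes $g$ and the paths indexed by $T$, and only inside the balls. All other parts of $P$ which must avoid $g$ lie outside the balls. The paths indexed by $S$ take values in $\widehat Y(G_Z)$, and the new image of $g$ lies in $G_Z$, so we can restrict their lifts to it. The result is a point of $\X_S$. This construction respects the identifications at $t_j=0,1$ and is natural in $S$. It is the required left inverse.

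It remains to show that $\X^+$ has slope $\frac12$. Its structure maps lie over $\QQ$. By Lemma \ref{fiberwise} it is enough to prove this for the fiber over a point $(g,f_0)$ with $g$ generic. We fix such a point for the rest of the section.

\subsection{Weights}

Fix a finite set $Z_0$ of disjoint claspers. We consider finite sets $Z$ of disjoint claspers, each of which either belongs to $Z_0$ or is disjoint from all members of $Z_0$. A \emph{coefficient functor} $\Phi$ assigns a chain complex to each such $Z$. It is contravariant for inclusions, and forms a local system as the claspers outside $Z_0$ move. An \emph{$m$-th difference} of $\Phi$ is the total fiber of a cube $S\mapsto\Phi(Z'\cup S)$, where $S$ runs over the subsets of a set of $m$ claspers not in $Z'$.

\begin{defn}
A coefficient functor has \emph{weight $w$} if, for every $m\geq0$, its $m$-th differences are connective and $(w-m)/2$-connective.
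\end{defn}

By the Leibniz rule, weights add under tensor products. Put
$$J_j(Z)=\hofiber\big(C_*A_j(Z)\to C_*\widehat A_j(Z)\big).$$
Let $B_j(Z)$ be the chain complex of the space of pairs $(\beta,\gamma)$, where $\beta$ is a clasper disjoint from $Z_0\cup Z$ and $\gamma\in A_j^\beta(Z)$. The disk of $\beta$ is a homotopy in $\widehat A_j(Z)$ between two paths in $A_j(Z)$. This gives a natural map $B_j\to J_j$, and we denote its cofiber by $J_j^+$.

\begin{lem}\label{weights}
The functors $C_*A_j$, $C_*\widehat A_j$, $C_*A_j^\beta$, $J_j$ and $B_j$ have weight $0$. The functor $J_j^+$ has weight $1$.
\end{lem}

\begin{pf}
Taking paths with fixed ends turns a $1$-cartesian cube into a $0$-cartesian one. So Lemma \ref{onecartesian} and Theorem \ref{BM}(2) give the claim for $C_*A_j$, $C_*\widehat A_j$ and $J_j$. The space $A_j^\beta(Z)$ is equivalent to a product of two path spaces of $Y_{Z\cup\{\beta\}}$, so the same argument applies to it.

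For $B_j$, shrink the $m$ given claspers, and also $\beta$, to their cores. An $m$-th difference is then, after a shift down by $m$, the homology with supports in the set of pairs $(\beta,\gamma)$ which meet each of $m$ disjoint arcs. By transversality this set has codimension $m$. Hence the difference is connective.

It follows that all differences of $J_j^+$ are connective. To finish we need $H_0(J_j^+(Z))=0$. The group $H_0(J_j(Z))=H_1(\widehat A_j(Z),A_j(Z))$ is generated by homotopies in $\widehat Y_Z$ between paths in $Y_Z$. By Lemma \ref{generation}, each can be deformed to a sequence of homotopies in $Y_Z$ and homotopies across disks of claspers disjoint from $Z_0\cup Z$. Before each step of the second kind, we can homotope the path so that it runs through the clasper along $\beta p$ and, by general position, misses the clasper elsewhere. Thus $H_0(B_j(Z))\to H_0(J_j(Z))$ is onto.
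$\Box$\end{pf}

Let $L'\subset L$, let $\Phi$ be a coefficient functor, and let $Z\subset Z_0$. Define $M_{L'}[\Phi](Z)$ to be the total cofiber of the cube
$$T\longmapsto\int\Phi(Z_T)\otimes\bigotimes_{j\in T}C_*A_j^{\beta_j}(Z_T-\{\beta_j\})\otimes\bigotimes_{j\in L'-T}J_j(Z_T),\qquad T\subset L'.$$
Here $Z_T=Z\cup\{\beta_j\}_{j\in T}$. The integral sign denotes chains, with local coefficients, on the space of families $(\beta_j)_{j\in T}$ of claspers disjoint from each other and from $Z_0$. The maps of the cube remove an element $j$ from $T$. They use the map $C_*A_j^{\beta_j}\to J_j$ and forget $\beta_j$.

\begin{lem}\label{mainestimate}
If $\Phi$ has weight $w$, then $M_{L'}[\Phi]$ has weight $w+|L'|$ as a functor on the subsets of $Z_0$.
\end{lem}

\begin{pf}
We argue by induction on $|L'|$, for all $Z_0$ and $\Phi$ at once. The case $L'=\emptyset$ is the hypothesis. Let $L'=L''\sqcup\{j\}$.

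For a clasper $\beta$ disjoint from $Z_0$, put
$$M^\beta=M_{L''}[\Phi\otimes C_*A_j^\beta],$$
formed with $Z_0\cup\{\beta\}$ in place of $Z_0$. Here we let $A_j^\beta(Z\cup\{\beta\})=A_j^\beta(Z)$. By induction, $M^\beta$ has weight $w+|L'|-1$. By definition, $M_{L'}[\Phi](Z)$ is the cofiber of the composite
$$\int_\beta M^\beta(Z\cup\{\beta\})\longrightarrow\int_\beta M^\beta(Z)\longrightarrow M_{L''}[\Phi\otimes J_j](Z).$$
In the middle term the other claspers still avoid $\beta$, but $\Phi$ and the other paths do not see it. Interchanging the integrals identifies this term with $M_{L''}[\Phi\otimes B_j](Z)$. The cofiber of the second map is therefore $M_{L''}[\Phi\otimes J_j^+](Z)$. It has weight $w+1+|L''|$, by Lemma \ref{weights} and induction.

An $m$-th difference of the cofiber of the first map is the suspension of an integral of $(m+1)$-st differences of $M^\beta$. It is connective, and it is $q$-connective for
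$$q=1+\frac{(w+|L'|-1)-(m+1)}2=\frac{w+|L'|-m}2.$$
So both cofibers have weight $w+|L'|$, and so does the cofiber of the composite.
$\Box$\end{pf}

We can now finish the proof of Proposition \ref{retract}. Take a face of the fiber of $\X^+$, and let $L'$ be its set of marked directions. Some indices $j\in L-L'$ may be fixed at the end $j\notin S$. Filter the chain complex by the set of these indices which carry a clasper. Each quotient is an iterated suspension of an integral over the positions of those claspers, which we take as $Z_0$.

The total fiber of the integrand is $M_{L'}[\Phi](Z_0)$. Here $\Phi$ is the tensor product, over the indices outside $L'$, of functors $J_j$, $C_*A_j$, $C_*\widehat A_j$ or $C_*A_j^\beta$. Indeed, for $j\in L'$ the cylinder attached along $A_j^\beta$ replaces $J_j$ by the cofiber in the direction $j$ of the cube defining $M_{L'}$. The functor $\Phi$ has weight $0$. By Lemma \ref{mainestimate} the total fiber is $|L'|/2$-connective, as required.

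\section{Convergence in the Second Variable}\label{secondvariable}

Once $U$ is finite, claspers are no longer needed. What remains is to control the self-intersections of $Q$.

\begin{prop}\label{secondslope}
Let $U$ be finite. The cube $S\mapsto\E(U,Q_S)$, where $S$ runs over the subsets of a finite set, has slope $\frac12$ when all its directions are marked.
\end{prop}

\begin{pf}
Take a face with $b$ directions. For $V'\subset V$, let $\E(U,V;V')$ be defined like $\E(U,V)$, but with condition (3) imposed only for $y,y'\in V'$. We can remove an arc in two steps, first from $V'$ and then from $V$. This divides the face into $2^b$ smaller cubes, and it suffices to prove the estimate for each.

In one of these cubes, call an arc \emph{of the first kind} if it stays in $V$ and is being removed from $V'$. Call it \emph{of the second kind} if it is absent from $V'$ and is being removed from $V$. Let there be $b_1$ and $b_2$ of these. We apply Lemma \ref{fiberwise} over the space $\QQ$ of restrictions of $f$ to $U$ and of $g$ to the smallest $V$ in the cube. Fix a member of a generic family.

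Let $\mathcal{D}$ be the terminal vertex of the cube of fibers. Our total fiber is the chain complex of $\mathcal{D}$ with local coefficients. The coefficient complex at a point is the total fiber of the chains on the cube of homotopy fibers over that point. This last cube is a product, with one factor for each arc of the second kind and one for each multiple point of $g$. We examine these in turn.

Define $\widehat Y(f(U))$ as in Section \ref{calculus}, with the roles of $P$ and $Q$ exchanged. For an arc of the second kind, the homotopy fiber is the space of lifts of a path, with given ends, through
$$N-f(U)\longrightarrow\widehat Y(f(U)).$$
On homotopy fibers over $N$, this is a map from a simply connected space to a product of copies of $K(\ZZ\pi,2)$, one for each interior point of $f(U)$, and it is an isomorphism on $\pi_2$. So the space of lifts is connected. Each arc of the second kind thus contributes a $1$-connective tensor factor, its reduced chain complex.

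Now let $z$ be a multiple point with $r$ preimages in the largest $V'$. Each preimage $y$ gives a lift $\lambda(-,y)$ over the graph $P\cup_Uf(U)$, equal to $\omega(-,z)$ on $f(U)$. The space of such lifts is connected, because the fiber of $W$ is simply connected. If $k\geq1$ of the preimages lie in $V'$, the homotopy fiber for condition (3) at $z$ is a product of $k-1$ nonempty path spaces, which join one of the lifts to each of the others. If $k=0$ it is a point. These spaces form a cube $\mathcal{F}_z$ in the directions of the first kind.

We claim that on chains every face of $\mathcal{F}_z$ has $(2-r)$-connective total fiber. Suppose first that some preimage belongs to $V'$ at every vertex of the face. Then the face is a product of a constant space and of maps from nonempty spaces to a point, and the total fiber is connective. A single vertex is also connective, and a face with a direction whose arc contains no preimage has acyclic total fiber.

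In the remaining case, regard the face as a map between two smaller faces. In the source some preimage is always present, so its total fiber is connective. In the target at most $r-1$ preimages ever occur. If at most one occurs, the target is constant with value a point, and the total fiber of our face is connective. Otherwise the target has $(3-r)$-connective total fiber by induction on $r$. The claim follows.

Apply the Leibniz rule to the product of the $\mathcal{F}_z$. A quotient can be nonzero only if each arc of the first kind is assigned to a multiple point which has a preimage in that arc. Suppose the points used have $r_1,\ldots,r_s$ preimages. Then $\sum r_i\geq b_1$, and the quotient is $\sum(2-r_i)$-connective. Thus, if our total fiber has homology in degree $j$, there are such multiple points with
$$j\geq b_2+\sum(2-r_i).$$
This happens on a set of parameters of codimension at least
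$$\sum(2r_i-3)=\sum(r_i-1)-\sum(2-r_i)\geq\frac{b_1}2+b_2-j\geq\frac b2-j.$$
Lemma \ref{fiberwise} completes the proof.
$\Box$\end{pf}

\section{Convergence of the Tower}\label{convergence}

\subsection{Homology}

Fix $s\geq0$, and let $\Theta=C_*\ZZ^s\E$, where $\ZZ^0$ is the identity. Put
$$\T_{a,\infty}\Theta=\holim_{\emptyset\neq S\subset\{0,\ldots,a\}}\Theta(P_S,Q).$$
For $k\geq0$, let $R_k$ be the total fiber of the cube $S\mapsto\Theta(P_S,Q)$ on the indices $0,\ldots,k-1$. Then $R_0=\Theta(P,Q)$, and there are fiber sequences
$$R_{a+1}\longrightarrow\Theta(P,Q)\longrightarrow\T_{a,\infty}\Theta,$$
compatible as $a$ varies.

\begin{prop}\label{towerestimates}
The map $R_{c+b}\to R_c$ factors through a $b/2$-connective complex. The fiber of $\T_{a,\infty}\Theta\to\T_{a,b}\Theta$ is $\left(\frac{b+1}2-a\right)$-connective. Consequently $\Theta(P,Q)\to\holim_{a,b}\T_{a,b}\Theta$ is a quasi-isomorphism.
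\end{prop}

\begin{pf}
Apply Proposition \ref{retract} with $K=\{0,\ldots,c+b-1\}$ and $L=\{c,\ldots,c+b-1\}$. The map $R_{c+b}\to R_c$ is the projection from the total fiber of $C_*\ZZ^s\X$ to that of the face $S\cap L=\emptyset$. Because of the left inverse, it factors through the total fiber of $C_*\ZZ^s\X^+$. This is $b/2$-connective by Lemma \ref{slopeZ}.

The fiber of the second map is the homotopy limit, over the nonempty subsets $S$ of $\{0,\ldots,a\}$, of the total fibers of the $(b+1)$-cubes $S'\mapsto\Theta(P_S,Q_{S'})$. Each of these is $(b+1)/2$-connective, by Lemma \ref{invariance}, Proposition \ref{secondslope} and Lemma \ref{slopeZ}. The homotopy limit lowers connectivity by at most $a$.

The second statement gives $\T_{a,\infty}\Theta\simeq\holim_b\T_{a,b}\Theta$. The first shows that each tower of groups $\{H_i(R_k)\}_k$ is pro-zero, so that $\holim_kR_k$ is acyclic.
$\Box$\end{pf}

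Take $s=0$. The map $R_{2i+1}\to R_0$ vanishes on $H_i$, so the map
$$H_i(\link(P,Q;N))\longrightarrow H_i(\T_{2i,\infty}\,C_*\E)$$
is injective. The map $R_{4i+1}\to R_{2i+1}$ vanishes on $H_{i-1}$, so every class which comes from $H_i(\T_{4i,\infty}\,C_*\E)$ lies in its image. For $a\leq4i$ the map $\T_{a,\infty}\,C_*\E\to\T_{a,10i}\,C_*\E$ is an isomorphism on $H_i$, because $(10i+1)/2-a>i$. Together with the last statement of the proposition, this proves Theorem \ref{homologythm}.

\subsection{Homotopy}

The functor $\ZZ^{s+1}X$ is the fiber over $1$ of the augmentation of the infinite loop space associated to $C_*\ZZ^sX$. So Proposition \ref{towerestimates} shows that
$$\ZZ^{s+1}\link(P,Q;N)\longrightarrow\holim_{a,b}\T_{a,b}\,\ZZ^{s+1}\E$$
is an equivalence for every $s\geq0$. The totalization of the cosimplicial space $\ZZ^{\bullet+1}X$ is the Bousfield--Kan completion $\ZZ_\infty X$. Since homotopy limits commute, we obtain the following statement for every $N$.

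\begin{thm}\label{completion}
The map $\ZZ_\infty\link(P,Q;N)\to\holim_{a,b}\T_{a,b}\,\ZZ_\infty\E$ is an equivalence.
\end{thm}

If every component of $X$ is nilpotent, then $X\to\ZZ_\infty X$ is an equivalence \cite[Chapters I and V]{bk}. In the case of string links this applies to each $\E(P_S,Q_{S'})$ in the tower, by Lemma \ref{invariance} and Proposition \ref{finitevalues}. It also applies to $\LL$. Indeed, stacking makes $\LL$ an H-space whose components form a group \cite{hl}, so all its components are simple. Theorem \ref{homotopythm} now follows from Theorem \ref{completion}.

\subsection{Example: Kirk's Invariant}\label{kirkexample}

We end by showing what the new conditions record, in the case of string links. Let $U$ consist of $\del P$ and two interior points $x_1<x_2$, and let $V=\del Q$. By Proposition \ref{finitevalues}, the fiber of $\E(U,V)$ is equivalent to $\ZZ$ where $f(x_1)\neq f(x_2)$, and to $\ZZ^2$ where $f(x_1)=f(x_2)$. For a link map, the first integer is its linking number, and the second is the linking number $n$ of the loop $f([x_1,x_2])$ with $g$. So each component of $\E(U,V)$ is obtained from a $2$-sphere by attaching one $3$-cell for each $n\in\ZZ$.

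Given a generic loop in $\LL$, let $\sigma_n$ be the signed number of self-crossings of $f$ with label $n$. For $n\neq0$ this is a homomorphism on $H_1(\LL)$. To see this, let $(x_1,x_2)$ range over the triangle $x_1\leq x_2$. Then $\sigma_n$ is the intersection number of the resulting $3$-dimensional family with the center of the $n$-th cell, and the boundary of the triangle misses that center. The $\sigma_n$ are the analog of Kirk's invariant \cite{kirk}, and all of them are visible on two points of $P$.

They are also independent. Start with the trivial string link. Make a small kink in $P$, and homotope $Q$ in the complement of $P$ so that it passes $n$ times through the kink. Switch the crossing of the kink. The curve $P$ is still unknotted, so we can return it to its original position by an ambient isotopy. Its complement has infinite cyclic fundamental group, so we can then homotope $Q$ back as well. This loop has $\sigma_n=\pm1$ and $\sigma_m=0$ for $m\neq0,n$.

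Thus the first homology of a component of $\LL$ has infinite rank. In the ordinary Taylor tower, the spaces of link maps of finite sets are complements of finite subspace arrangements, so every stage of the tower of chain complexes has finitely generated homology. Theorem \ref{homologythm} is therefore false for that tower, whatever bounds are put in place of $2i$ and $10i$.

\end{document}
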